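\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Measures of maximal dimension for Fat Baker's transformations\\[2pt]
and self-affine repellers at all parameter values}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every parameter value we determine the Hausdorff dimension of the self-affine repellers lying over Bernoulli convolutions, and the largest dimension of an ergodic measure of the Fat Baker's transformation. In both families exactly one ergodic measure has maximal dimension. The peculiarities found by Neunh\"auserer at Pisot parameters occur if and only if the Bernoulli convolution has dimension less than one, and then the maximizing measure is never Bernoulli.\\
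{\bf AMS subject classification}: 37C45, 37A45, 28A80
\end{abstract}

\section{Introduction}

Two questions guide much of the dimension theory of dynamical systems. Do the Hausdorff and the box-counting dimension of an invariant set agree? Is its Hausdorff dimension the supremum of the dimensions of the ergodic measures on it, that is, does the variational principle hold? For conformal repellers both answers are positive \cite{Pe}. Without conformality either can be negative \cite{Mc,DS}.

Neunh\"auserer \cite{N} showed that the answers can depend on the arithmetic of a parameter $\beta\in(1/2,1)$. Suppose that $1/\beta$ is a Pisot--Vijayaraghavan (PV) number. Then the variational principle fails for the Fat Baker's transformation $f_\beta$ of Alexander and Yorke \cite{AY}, and the self-affine repellers $\Lambda_{\beta,\tau}$ satisfy $\dim_H\Lambda_{\beta,\tau}<\dim_B\Lambda_{\beta,\tau}$. For small $\tau$ they also carry no Bernoulli measure of full dimension. For almost every $\beta$ none of this happens. The value of $\dim_H\Lambda_{\beta,\tau}$ and the existence of an ergodic measure of full dimension were left open in \cite{N}.

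The link between such sets and Bernoulli convolutions goes back to Przytycki and Urba\'nski \cite{PU}, and Feng \cite{F1} computed the dimension of the corresponding graphs for a special sequence of PV numbers. Feng and Hu \cite[Theorem 2.15]{FH} proved that an ergodic measure of full dimension exists under a weak separation condition, which holds when $1/\beta$ is a PV or Salem number. They asked whether this condition can be removed. The recent work \cite{ZF,Ra} on diagonal systems concerns projections without exact overlaps, whereas exact overlaps are the source of the peculiarities here. By Hochman \cite{Ho} and Varj\'u \cite{V1}, the dimension of every Bernoulli convolution is determined by its Garsia entropy. Singular examples outside the PV class were found in \cite{O}, and Cheng, Fang, Ma and Zhang \cite{CFMZ} proved that the dimension drops at the quartic Salem numbers.

We treat all $\beta$ and $\tau$, with no arithmetic or separation hypothesis. We give a formula for the maximal dimension in both families and prove that exactly one ergodic measure attains it. We also show that each phenomenon of \cite{N} occurs precisely when the Bernoulli convolution has dimension less than one, and we remove the restriction to small $\tau$ (Theorems 2.1 and 2.2). The main difficulty comes from conjugates of $\beta$ on the unit circle. They destroy the bounded gluing estimates on which uniqueness proofs usually rest. We replace those estimates by an inequality for the growth of entropy under convolution.

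Section 2 states the main results and Section 3 passes to symbolic dynamics. Section 4 states two theorems on Garsia entropy, which are proved in Sections 5 and 6. The main results are deduced in Section 7. Appendix A lists standard facts on entropy, and Appendix B contains the estimates on algebraic integers that we use.

\section{Basic definitions and main results}

Throughout, $\beta\in(1/2,1)$, $\alpha=1/\beta$ and $\chi=\log\alpha$. Logarithms are natural. For a word $w=w_0\dots w_{n-1}\in\{-1,1\}^n$ of length $|w|=n$ put $S(w)=\sum_k w_k\alpha^{n-1-k}$, so that
\begin{equation}\label{S}
S(uv)=\alpha^{|v|}S(u)+S(v).
\end{equation}
Let $N(w)$ be the number of words $w'$ of length $|w|$ with $S(w')=S(w)$. For $0<q\le1$ and $0<a<1$ define
\[
Z_n(q)=\sum_{|w|=n}N(w)^{q-1},\qquad P(q)=\lim_{n\to\infty}\frac{\log Z_n(q)}n,\qquad
\Delta_\beta(a)=\min_{a\le q\le1}\frac{P(q)-\chi}{q}.
\]
Since $N(uv)\ge N(u)N(v)$, the limit exists and is an infimum. The function $P$ is Lipschitz and $P(1)=\log2$.

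Let $b$ be the equal-weighted Bernoulli measure, and let $b_\beta$ be the law of $(1-\beta)\sum_{k\ge0}\pm\beta^k$ with independent fair signs. The {\bf Garsia entropy} is $G(b)=\lim H(S(W_n))/n$, where $W_n$ is uniform on $\{-1,1\}^n$ and $H$ is Shannon entropy. By \cite{Ho} for algebraic $\beta$ (see \cite[Section 3.4]{BV}) and by \cite{V1} for transcendental $\beta$,
\begin{equation}\label{HV}
\dim_H b_\beta=\min\{1,G(b)/\chi\}.
\end{equation}
We call $\beta$ {\bf exceptional} if $G(b)<\chi$. In that case $G(b)<\log2$, so $\alpha$ is a root of a polynomial with coefficients $0,\pm1$. In particular it is an algebraic integer.

The {\bf Fat Baker's transformation} of $[-1,1]^2$ is
\[
f_\beta(x,y)=(\beta x+i(1-\beta),\,2y-i),\qquad i=1\text{ if }y\ge0,\quad i=-1\text{ if }y<0.
\]

\begin{theorem}
For every $\beta\in(1/2,1)$ there is exactly one $f_\beta$-ergodic measure of maximal Hausdorff dimension. Its dimension is
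\[
1+\frac{\chi+\Delta_\beta(a)}{\log2},\qquad a=\frac{\log\beta}{\log(\beta/2)}.
\]
If $\beta$ is not exceptional, this number is $2$ and the measure is the image of $b$ under the coding map. If $\beta$ is exceptional, the number is less than $2$, so the variational principle fails, and the measure is not the image of a Bernoulli measure.
\end{theorem}

For $\tau\in(0,1/2)$ let $\Lambda_{\beta,\tau}$ be the attractor of the two maps
\[
(x,z)\mapsto(\beta x+i(1-\beta),\,\tau z+i(1-\tau)),\qquad i=\pm1.
\]
Their inverses define an expanding map $T_{\beta,\tau}$ of $\Lambda_{\beta,\tau}$, the {\bf self-affine repeller}. By \cite{PW},
\[
\dim_B\Lambda_{\beta,\tau}=1+\frac{\log2-\chi}{\log\tau^{-1}}.
\]

\begin{theorem}
For every $\beta\in(1/2,1)$ and $\tau\in(0,1/2)$,
\[
\dim_H\Lambda_{\beta,\tau}=1+\frac{\Delta_\beta(a)}{\log\tau^{-1}},\qquad a=\frac{\log\beta}{\log\tau},
\]
and exactly one $T_{\beta,\tau}$-ergodic measure has this dimension. If $\beta$ is not exceptional, then $\dim_H\Lambda_{\beta,\tau}=\dim_B\Lambda_{\beta,\tau}$ and the measure is the image of $b$. If $\beta$ is exceptional, then $\dim_H\Lambda_{\beta,\tau}<\dim_B\Lambda_{\beta,\tau}$ and no Bernoulli measure has full dimension.
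\end{theorem}

\begin{remark}
Reciprocals of PV numbers in $(1,2)$ are exceptional \cite{Ga}, so these theorems contain Theorems 2.1 and 2.2 of \cite{N}. By \cite[Theorem 1.1]{CFMZ}, the roots in $(1/2,1)$ of $x^4-x^3-x^2-x+1$ and $x^4-2x^3+x^2-2x+1$ are exceptional too. Thus all the phenomena of \cite{N} also occur outside the PV class. We do not obtain an arithmetic list of the exceptional parameters. That problem remains open.
\end{remark}

\begin{remark}
The non-exceptional case follows quickly from \eqref{HV} and \cite{FH}. The work lies in the exceptional case. There, replacing $P(q)$ by $\frac1n\log Z_n(q)$ changes the formulas by $O(n^{-1}\log n)$ (Proposition 6.1), so the dimensions can be computed to any precision.
\end{remark}

\section{Coding maps and the dimension of ergodic measures}

Let $\Sigma^+=\{-1,1\}^{\mathbb N_0}$ and $\Sigma=\{-1,1\}^{\Z}$, with the shift $\sigma$. Let $\M$ be the set of invariant probability measures on $\Sigma^+$, with the weak$^*$ topology. We identify each $\nu\in\M$ with its invariant extension to $\Sigma$ and write $h(\nu)$ for its entropy. Put
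\[
\pi_\beta(\underline i)=(1-\beta)\sum_{k\ge0}i_k\beta^k,\qquad
\pi_{\beta,\tau}=(\pi_\beta,\pi_\tau),\qquad
\hat\pi_\beta(\underline i)=\Big(\pi_\beta(\underline i),\sum_{k\ge1}i_{-k}2^{-k}\Big).
\]
Denote the images of $\nu$ under these maps by $\nu_\beta$, $\nu_{\beta,\tau}$ and $\hat\nu_\beta$. The map $\pi_{\beta,\tau}$ conjugates $\sigma$ to $T_{\beta,\tau}$. The $f_\beta$-ergodic measures are exactly the $\hat\nu_\beta$ with $\nu$ ergodic \cite[Section 3]{N}.

Let $\nu$ be ergodic. By \cite[Theorems 2.8 and 2.11]{FH} and the injectivity of $\pi_{\beta,\tau}$, the measures $\nu_\beta$ and $\nu_{\beta,\tau}$ are exact dimensional, and
\begin{equation}\label{LY}
\chi\dim\nu_{\beta,\tau}=a\,h(\nu)+(1-a)\chi\dim\nu_\beta,\qquad a=\log\beta/\log\tau.
\end{equation}

\begin{proposition}
If $\nu$ is ergodic, then $\dim_H\hat\nu_\beta=h(\nu)/\log2+\dim\nu_\beta$.
\end{proposition}

\begin{proof}
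Write $s=\dim\nu_\beta$ and $t=h(\nu)/\log2$. The first marginal of $\hat\nu_\beta$ is carried by a set of Hausdorff dimension $s$. By the Shannon--McMillan--Breiman theorem, the second is carried by a set of packing dimension at most $t$. The product of these sets has Hausdorff dimension at most $s+t$.

For the lower bound let $r=2^{-m}$, and let $n$ be least with $\beta^n\le r$. Write $u=i_{-m}\dots i_{-1}$ and $v=i_0\dots i_{n-1}$. Apply the same theorem to the windows of $v$ and of $uv$ (see \cite{Li} for two-sided windows). With Egorov's theorem we obtain, for any $\eps>0$, a set $E$ of positive measure on which, for all $m\ge m_0$,
\[
\nu[uv]\le r^{t-\eps}\nu[v],\qquad \nu_\beta\big(B(\pi_\beta\underline i,3r)\big)\le r^{s-\eps}.
\]
Let $A$ have diameter at most $r$ and contain $\hat\pi_\beta(\underline i)$ for some $\underline i\in E$. At most three words $u$ occur in $E\cap\hat\pi_\beta^{-1}A$, and each word $v$ that occurs satisfies $\pi_\beta[v]\subset B(\pi_\beta\underline i,3r)$. Summing gives $\nu(E\cap\hat\pi_\beta^{-1}A)\le3r^{s+t-2\eps}$. The mass distribution principle finishes the proof.
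\end{proof}

\section{Garsia entropy and equilibrium states}

A \emph{random word} is a random element of $\{-1,1\}^n$ for some fixed $n$. It is a \emph{$\nu$-word} if it is distributed like $i_0\dots i_{n-1}$ under $\nu$. Following \cite{N}, we extend Garsia entropy to $\nu\in\M$. If $W_n$ is a $\nu$-word of length $n$, then by subadditivity
\[
h(\nu)=\lim_n\frac{H(W_n)}n=\inf_n\frac{H(W_n)}n,\qquad
G(\nu):=\lim_n\frac{H(S(W_n))}n=\inf_n\frac{H(S(W_n))}n.
\]
Both functions are affine and upper semicontinuous on $\M$. A maximizer of $qh+(1-q)G$ is called an {\bf equilibrium state} for $q$. These maximizers form a nonempty compact face of $\M$. So there is an ergodic one, and if only one is ergodic then there is no other.

\begin{theorem}
Let $\alpha$ be an algebraic integer. Then $\chi\dim\nu_\beta=\min\{\chi,G(\nu)\}$ for every ergodic $\nu$.
\end{theorem}

\begin{theorem}
Let $\beta$ be exceptional and $0<a<1$. Then the function
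\[
\Phi_a(\nu)=a\,h(\nu)+(1-a)\min\{\chi,G(\nu)\}
\]
has exactly one maximizer in $\M$. This measure is ergodic and is not Bernoulli. Moreover $\max\Phi_a=\chi+a\Delta_\beta(a)$ and $\Delta_\beta(a)<\log2-\chi$.
\end{theorem}

\begin{remark}
The inequality ``$\le$'' in Theorem 4.1 is Proposition 5.3 of \cite{N}. Without exact overlaps the equality is due to Jordan and Rapaport \cite{JR}, and we reduce to their theorem.
\end{remark}

\begin{remark}
The uniqueness proof follows Bowen's idea \cite{Bo} that two equilibrium states could be spliced to gain entropy. For factor maps between subshifts, uniqueness for functionals of this kind is due to Barral and Feng \cite{BF} and Feng \cite{F2}. There a splice has bounded cost. Here a splice of words of length $n$ may cost a constant times $\log n$, which can exceed the gain. We reduce the cost to $o(\log n)$ by inserting a short buffer word.
\end{remark}

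In Sections 5 and 6, $\alpha$ is an algebraic integer of degree $d$. Implied constants depend only on $\beta$ unless stated otherwise. We use the notation of the appendices. In particular $H(X;r)$ is the entropy of $X$ at scale $r$, and $R(w)$ records the expanding conjugates of $S(w)$ up to unit precision.

\section{Proof of Theorem 4.1}

We remove the exact overlaps by rounding. For $|w|=n$ write $S(w)=s(w)+t(w)$, where $s(w)\in n\Z[\alpha]$ and $t(w)=\sum_{j<d}c_j\alpha^j$ with integers $0\le c_j<n$.

\begin{proposition}
For large $n$, the maps $x\mapsto\beta^nx+s$, where $s$ runs through the distinct values of $s(w)$, generate a free semigroup.
\end{proposition}

\begin{proof}
Otherwise there is a relation $\sum_{j=0}^k\alpha^{-nj}(s_j-s_j')=0$ between such values with $s_0\ne s_0'$. Put $x=(s_0-s_0')/n$, a nonzero element of $\Z[\alpha]$. If the embedding $\iota$ is not expanding, then $|\iota s(w)|=O(n)$, so $|\iota x|=O(1)$. If $\iota$ is expanding, then $|\iota s(w)|=O(|\iota\alpha|^n)$, so the relation gives $|\iota x|=O(1/n)$. Hence the nonzero integer $\prod_\iota\iota x$ is $O(1/n)$, which is impossible for large $n$.
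\end{proof}

\begin{proof}[Proof of Theorem 4.1]
Let $X=\pi_\beta(\underline i)$. The bound $H(X;\beta^n)\le H(S(W_n))+O(1)$ and (A1) give ``$\le$''.

Fix a large $n$. Cut $\underline i$ into blocks of length $n$, and let $s_j,t_j$ be the values of $s,t$ on the $j$-th block. The sum $S$ of the first $k$ blocks is determined by $(s_j,t_j)_{j<k}$, and each $t_j$ takes at most $n^d$ values. The measure $\nu$ is an average of finitely many $\sigma^n$-ergodic measures. So for one of them, $\nu'$, the process $(s_j)$ has entropy $h_0\ge nG(\nu)-d\log n$. Since $\nu'\ll\nu$, the law of $X$ under $\nu'$ has exact dimension $\dim\nu_\beta$.

We use \cite[Theorem 1.1]{JR}: for a system of similarities of the line with exponential separation, the image of an ergodic measure has dimension $\min\{1,\text{entropy}/\text{Lyapunov exponent}\}$. Free systems with algebraic coefficients have exponential separation. By Proposition 5.1, the law of $X_0=\sum_j\beta^{nj}s_j$ under $\nu'$ therefore has dimension $\min\{1,h_0/(n\chi)\}$. Now $X=(1-\beta)\beta^{n-1}(X_0+\sum_j\beta^{nj}t_j)$, so
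\[
H(X_0;\beta^{nk})\le H(X;\beta^{nk})+kd\log n+O_n(1).
\]
Letting $k\to\infty$ gives $\chi\dim\nu_\beta\ge\min\{\chi,G(\nu)\}-2d\,n^{-1}\log n$. Finally let $n\to\infty$.
\end{proof}

\section{Proof of Theorem 4.2}

The proof consists of five propositions and is completed at the end of the section. For independent random words $U,V$ we have
\begin{align}
H(S(U))&\ge H(R(U))\ge H(S(U))-d\log|U|-O(1),\label{e1}\\
H(R(UV))&\ge H(R(U))+H(R(V))-O(1),\label{e2}\\
H(S(UV))&\ge H(R(U))+H(S(V))-O(1),\label{e3}\\
H(S(UV))&\ge H(S(U))+H(S(V))-d\log|V|-O(1).\label{e4}
\end{align}
The first and last follow directly from parts (1) and (3) of Proposition B1. By part (2),
\[
H(R(UV))\ge H(R(U))+H(R(UV)\mid R(U))-O(1),
\]
and the same holds with $S(UV)$ in place of $R(UV)$. Conditioning further on $U$ gives \eqref{e2} and \eqref{e3}.

For $0<q\le1$ put
\[
\Psi(U)=qH(U)+(1-q)H(S(U)),\qquad \Psi^*(U)=qH(U)+(1-q)H(R(U)).
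\]

\begin{proposition}
Over the random words $U$ of length $n$ we have $\max\Psi(U)=\log Z_n(q)$ and $\Psi^*(U)\le nP(q)+O(1)$. Moreover
\[
\log Z_n(q)\le nP(q)+d\log n+O(1),\qquad P(q)=\max_{\M}\big(qh+(1-q)G\big).
\]
\end{proposition}

\begin{proof}
Since $H(U)\le H(S(U))+\E\log N(U)$, Jensen's inequality gives
\[
\Psi(U)\le H(S(U))+q\,\E\log N(U)\le\log Z_n(q).
\]
Equality holds when $U$ has the law $N(w)^{q-1}/Z_n(q)$. Applying the bound to $k$ independent copies of $U$ and using \eqref{e2}, we get $k(\Psi^*(U)-O(1))\le\log Z_{nk}(q)$. Hence $\Psi^*(U)\le nP(q)+O(1)$, and \eqref{e1} gives the bound on $Z_n(q)$.

Taking $\nu$-words for $U$ shows that $qh(\nu)+(1-q)G(\nu)\le P(q)$. Conversely, concatenate independent copies of a maximizing $U$ and shift by a uniform amount in $\{0,\dots,n-1\}$. The resulting $\nu\in\M$ has $h(\nu)=H(U)/n$. By \eqref{e2} and concavity of entropy, $G(\nu)\ge(H(R(U))-O(1))/n$. Thus $qh(\nu)+(1-q)G(\nu)\ge P(q)-O(n^{-1}\log n)$.
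\end{proof}

The next two propositions show that convolution increases the entropy of $\nu_\beta$. Such growth is the subject of Hochman's inverse theorem \cite{Ho}. Varj\'u \cite{V2} gave a quantitative form, and Kittle \cite{Ki} used Fisher information in this context. We need a gain \emph{proportional} to $1-\dim\nu_\beta$, and we prove this directly. Below, $\Gamma$ is a standard Gaussian variable independent of everything else, and $J$ is Fisher information.

\begin{proposition}
Let $\nu$ be ergodic, let $X$ have law $\nu_\beta$, and suppose $s=\dim\nu_\beta<1$. Put $j(r)=r^2J(X+r\Gamma)$. Fix an integer $m\ge1$ and let $r_k=40\cdot2^{-mk}$. Then all $k$ outside a set of density zero satisfy
\begin{equation}\label{good}
j(r_k)\ge(1-s)/20,\qquad j(r_k/\sqrt2)\le20(1-s).
\end{equation}
\end{proposition}

\begin{proof}
Take $X=\pi_\beta(\underline i)$ on $\Sigma$, and let $\F$ be generated by $(i_k)_{k<0}$. Put $j^*(r)=r^2\,\E J(X+r\Gamma\mid\F)$. Convexity of $J$ gives $j\le j^*\le1$. We have $X=(1-\beta)i_0+\beta X\circ\sigma$, so conditioning also on $i_0$ gives $j^*(\beta r)\le j^*(r)$. Therefore $j^*(\beta^kr)$ decreases, as $k\to\infty$, to a function $j_\infty(r)$ with $j_\infty(\beta r)=j_\infty(r)$.

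By (A1) and (A2), as $r\to0$,
\[
\int_r^1j(t)\frac{dt}t=(1-s+o(1))\log r^{-1},\qquad
\int_r^1(j^*-j)(t)\frac{dt}t\le I(X+r\Gamma;\F).
\]
Let $l$ be least with $\beta^l\le r$. Given $i_0\dots i_{l-1}$, the variable $X$ lies in an interval of length $2r$. Hence
\[
I(X+r\Gamma;\F)\le I(i_0\dots i_{l-1};\F)+O(1)=H(W_l)-l\,h(\nu)+O(1)=o(l).
\]
With dominated convergence it follows that $\int_r^1|j-j_\infty|\,dt/t=o(\log r^{-1})$. In particular $j_\infty$ has mean $1-s$ over a period, with respect to $dt/t$.

The function $j_\infty(r)/r^2$ is nonincreasing and $\beta^{-2}<4$. So any two values of $j_\infty$ differ by a factor of at most $4$, and $(1-s)/4\le j_\infty\le4(1-s)$. Consequently $(1-s)/5\le j\le5(1-s)$ outside a set of logarithmic density zero. For all $k$ outside a set of density zero, each of the intervals $[r_k,2r_k]$ and $[r_k/\sqrt8,r_k/\sqrt2]$ thus contains a point where these bounds hold. As $j(r)/r^2$ is nonincreasing, \eqref{good} follows.
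\end{proof}

\begin{proposition}
For every $\eps>0$ there is $c=c(\eps,\beta)>0$ with the following property. Let $\nu,X,s$ be as in Proposition 6.2 and let $L\ge L_0(\eps,\nu)$. If $D$ is independent of $X$, takes values in an interval of length less than one, and satisfies $H(D;\beta^L)\ge\eps L$, then
\[
H(D+X;\beta^L)\ge H(X;\beta^L)+c(1-s)L.
\]
\end{proposition}

\begin{proof}
A translation changes the entropies by $O(1)$, so we may take $D\in[0,1)$. Fix $m$ with $\chi\log30/(m\log2)\le\eps/2$. Put $D_k=\lfloor2^{mk}D\rfloor$ and $k_0=\lfloor L\chi/(m\log2)\rfloor$. By (A2), the chain rule and data processing,
\begin{equation}\label{chain}
H(D+X;\beta^L)-H(X;\beta^L)+O(1)=I(D;D+X+\beta^L\Gamma)\ge\sum_{k<k_0}I_k,
\end{equation}
where $I_k=I(D_{k+1};D+X+r_k\Gamma\mid D_k)$. We estimate $I_k$ for $k$ satisfying \eqref{good}.

Put $\rho=r_k/\sqrt2$. Let $f$, $g$ and $\gamma$ be the densities of $X+r_k\Gamma$, $X+\rho\Gamma$ and $\rho\Gamma$, and write $J=J(f)$. Then $f=g*\gamma$, and $J(g)\le800J$ by \eqref{good}. The Cauchy--Schwarz inequality gives
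\[
(f'')^2=(g'*\gamma')^2\le f\cdot\Big(\frac{g'^2}g*\frac{\gamma'^2}\gamma\Big),
\qquad\text{so}\qquad \int\frac{f''^2}f\le\frac{J(g)}{\rho^2}.
\]
Integration by parts gives $\int f'^4/f^3=\frac32\int f'^2f''/f^2$. The boundary terms vanish because $X$ is bounded. Therefore
\[
\|(\sqrt f)''\|_2^2=\frac14\int\frac{f''^2}f-\frac5{48}\int\frac{f'^4}{f^3}\le\frac{400J}{r_k^2}.
\]
Also $\|(\sqrt f)'\|_2=\sqrt J/2$. Taylor's formula in $L^2$ now shows that the Hellinger distance $\delta$ satisfies
\begin{equation}\label{hel}
\tfrac14|y|\sqrt J\le\delta\big(f,f(\cdot-y)\big)\le\tfrac12|y|\sqrt J\qquad\text{for }|y|\le r_k/40=2^{-mk}.
\end{equation}

Condition on a value of $D_k$, and put $\omega=2^{-m(k+1)}$. Let $p_i$ be the probability that $D_{k+1}=i$, and let $f_i$ be the density of $D+X+r_k\Gamma$ on that event. Since $f_i$ is a mixture of translates $f(\cdot-y)$ with $0\le y-i\omega<\omega$, convexity gives $\delta(f_i,f(\cdot-i\omega))\le\omega\sqrt J/2$. By \eqref{hel} and the triangle inequality, $\delta(f_i,f_{i'})\ge\omega\sqrt J$ whenever $|i-i'|\ge8$. Put $\bar f=\sum p_if_i$ and $\theta=\sum_{|i-i'|\ge8}p_ip_{i'}$. By (A3) the conditional mutual information is at least
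\[
\sum_ip_i\,\delta(f_i,\bar f)^2\ge\frac14\sum_{i,i'}p_ip_{i'}\,\delta(f_i,f_{i'})^2\ge\frac14\omega^2J\theta.
\]
For some $i'$ the indices with $|i-i'|\ge8$ have total probability at most $\theta$. Hence the entropy of $(p_i)$ is at most $\log2+\log15+\theta m\log2$. Moreover $\omega^2J\ge4^{-m}(1-s)/32000$ by \eqref{good}. Averaging over $D_k$, we obtain
\[
I_k\ge c_m(1-s)\big(H(D_{k+1}\mid D_k)-\log30\big),
\]
with $c_m>0$ depending only on $m$.

Finally, $\sum_{k<k_0}H(D_{k+1}\mid D_k)=H(D_{k_0})\ge\eps L-O(m)$, while $k_0\log30\le\eps L/2$. The indices violating \eqref{good} contribute $o(L)$ to this sum, uniformly in $D$. By \eqref{chain} we can take $c=c_m\eps/4$.
\end{proof}

We now construct the buffer words.

\begin{proposition}
For every $\eps>0$ there is $K=K(\eps,\beta)$ with the following property. Let $\nu$ be ergodic with $\eta:=\chi-G(\nu)>0$, and let $n\ge n_0(\eps,\nu)$. For every random word $U$ with $|U|\le n$ there is a possibly empty concatenation $B$ of independent $\nu$-words, independent of $U$, such that
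\[
|B|\le K\eta^{-1}\log n,\qquad H(R(UB))\ge H(S(U))+|B|\,G(\nu)-\eps\log n.
\]
\end{proposition}

\begin{proof}
Write $G=G(\nu)$, $L=\lceil(d+1)\chi^{-1}\log n\rceil$ and $\eps_1=\eps\chi/(4d+4)$. Let $U_j=UB_1\dots B_j$, where the $B_j$ are independent $\nu$-words of length $L$. We only consider $jL\le n$. Put
\[
e_j=H(S(U_j)\mid R(U_j))=H(S(U_j))-H(R(U_j)).
\]
Condition on a value of $R(U_j)$ and let $D=(\alpha-1)S(U_j)$. By Proposition B1(1), for large $n$ the values of $D$ lie in an interval of length less than one and are more than $\beta^L$ apart. Thus $H(D;\beta^L)=H(D)$, and the same proposition gives $H(D)\le\chi L$. By \eqref{S},
\[
S(U_{j+1})=\frac{\alpha^{L-1}}{1-\beta}(D+X)+O(1),
\]
where $X$ has law $\nu_\beta$ and is independent of $D$. So the conditional entropy of $R(U_{j+1})$ is at least $H(D+X;\beta^L)-O(1)$. This is always at least $H(X;\beta^L)-O(1)$. By Theorem 4.1, $H(X;\beta^L)=LG+o(L)$ and $1-\dim\nu_\beta=\eta/\chi$.

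Suppose that $e_j\ge\eps_1L$. Then $H(D)\ge\eps_1L/2$ on a set of values of $R(U_j)$ of probability at least $\eps_1/(2\chi)$. On this set Proposition 6.3 applies. Together with Proposition B1(2) it gives
\[
H(R(U_{j+1}))\ge H(R(U_j))+LG+c_1\eta L-o(L),
\]
where $c_1>0$ depends only on $\eps$ and $\beta$. On the other hand $H(S(U_{j+1}))\le H(S(U_j))+LG+o(L)$. Hence $e_{j+1}\le e_j-c_1\eta L/2$ for large $n$.

Since $0\le e_j\le\chi L$, there is $j\le2\chi/(c_1\eta)+1$ with $e_j<\eps_1L$. Take $B=B_1\dots B_j$. As $\eta\le\chi$, its length is as required. Applying \eqref{e4} $j$ times yields
\[
H(R(UB))=H(S(U_j))-e_j\ge H(S(U))+jLG-O(j\log L)-\eps_1L.
\]
The last two terms together are at most $\eps\log n$ for large $n$.
\end{proof}

\begin{proposition}
Let $\beta$ be exceptional and $0<q<1$. Suppose that for every $\kappa>0$ there is an ergodic $\nu$ with $G(\nu)<\chi$ and
\begin{equation}\label{star}
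P(q)-qh(\nu)-(1-q)G(\nu)\le\kappa\,(\chi-G(\nu)).
\end{equation}
Then there is exactly one equilibrium state for $q$, and it is not Bernoulli.
\end{proposition}

\begin{proof}
Write $P=P(q)$ and let $\eps>0$. Apply Proposition 6.4 with $\eps/2$ to a measure $\nu$ satisfying \eqref{star} with $\kappa=\eps/(2K)$. Note that $H(B)\ge|B|h(\nu)$. Thus, for large $n$, every $U$ with $|U|\le n$ has a buffer $B$ with $|B|=O_\eps(\log n)$ and
\begin{equation}\label{buf}
\Psi^*(UB)\ge\Psi(U)+|B|P-\eps\log n.
\end{equation}
By Proposition 6.1 the left side is at most $(|U|+|B|)P+O(1)$. Since $\eps$ is arbitrary,
\begin{equation}\label{sharp}
\max_{|W|=n}\Psi(W)\le nP+o(\log n).
\end{equation}
We prove both assertions by contradicting \eqref{sharp}.

\emph{Uniqueness.} Suppose $\nu'\ne\nu''$ are ergodic equilibrium states. Let $n=l^2$ and $\T=\{l,2l,\dots,\lfloor l/2\rfloor l\}$. For $t\in\T$ form the word $W^t=UBV$ of length $n$. Here $U$ is a $\nu'$-word of length $t$, $B$ is its buffer, and $V$ is an independent $\nu''$-word. We have $\Psi(U)\ge|U|P$ and $\Psi(V)\ge|V|P$. So \eqref{e3} and \eqref{buf} give $\Psi(W^t)\ge nP-\eps\log n-O(1)$. Choose $T$ uniformly in $\T$ and put $W=W^T$. Then
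\begin{equation}\label{mix}
\Psi(W)\ge nP-\eps\log n-O(1)+q\,I(T;W).
\end{equation}

Take a function $\phi$ of finitely many coordinates with $\int\phi\,d\nu'>0>\int\phi\,d\nu''$. For $u\in\T$ let $A_u=\sum_{k<u}\phi(\sigma^kW)$, and condition on $T=t$. For $u<t$, the difference $A_t-A_u$ is, up to a bounded error, a backward ergodic sum for $\nu'$ of length at least $l$. For $u>t$, the difference $A_u-A_t$ is, up to an error of order $\log n$, a forward ergodic sum for $\nu''$ of length at least $l/2$. By Birkhoff's theorem, $t$ is the unique maximizer of $u\mapsto A_u$ with probability tending to one, uniformly in $t$. Fano's inequality gives $I(T;W)\ge\frac13\log n$ for large $n$. For $\eps<q/3$, \eqref{mix} contradicts \eqref{sharp}.

\emph{The equilibrium state is not Bernoulli.} Changing all signs preserves $h$ and $G$. By uniqueness, a Bernoulli equilibrium state would have to be $b$. Suppose then that $P=q\log2+(1-q)G$, where $G=G(b)<\chi$.

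Let $l=\lfloor\frac14\log_2n\rfloor$. Since $\pi_\beta$ maps onto $[-1,1]$, the integer $\lfloor S(w)\rfloor$ takes at least a constant times $\alpha^l$ values on words of length $l$. So there is a random word $Y$ of length $l$ with $H(R(Y))\ge l\chi-O(1)$.

Apply Proposition 6.4 with $\nu=b$ to the uniform words whose lengths are multiples of $\lceil\sqrt n\rceil$ and at most $n/2$. For large $n$ we get a set $\T$ of at least $\sqrt n/4$ integers $t\le2n/3$, more than $l$ apart, for which the uniform word $U_t$ of length $t$ satisfies $H(R(U_t))\ge tG-\eps\log n$. Let $W^t=U_tYV$ have length $n$, where the three parts are independent and $V$ is uniform. Again put $W=W^T$ with $T$ uniform in $\T$. By \eqref{e2} and \eqref{e3},
\[
H(S(W))\ge H(S(W)\mid T)\ge nG+l(\chi-G)-\eps\log n-O(1).
\]
The density $g$ of $W$ with respect to $b$ is the average of the densities of the $W^t$. These have mean one and are bounded by $2^l$. They are independent under $b$, because they depend on disjoint sets of coordinates. Hence $\int g^2\,db\le1+2^l/\#\T\le2$, and
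\[
H(W)\ge n\log2-\log\int g^2\,db\ge(n-1)\log2.
\]
Therefore $\Psi(W)\ge nP+(1-q)\big(l(\chi-G)-\eps\log n\big)-O(1)$. For small $\eps$ this contradicts \eqref{sharp}.
\end{proof}

\begin{proof}[Proof of Theorem 4.2]
For $q\in[a,1]$ put $\varphi(q)=(P(q)-\chi)/q$ and
\[
F(\nu,q)=\frac aq\big(qh(\nu)+(1-q)G(\nu)\big)+\Big(1-\frac aq\Big)\chi .
\]
In the variable $t=a/q-a\in[0,1-a]$ we have $F=ah+tG+(1-a-t)\chi$. Thus $\min_qF(\nu,q)=\Phi_a(\nu)$. By Proposition 6.1, $\max_\nu F(\nu,q)=\chi+a\varphi(q)$. The function $F$ is affine in $t$, and it is affine and upper semicontinuous on the compact convex set $\M$. The minimax theorem \cite{Si} gives $\max\Phi_a=\chi+a\Delta_\beta(a)$.

Let $q_*$ be the largest minimizer of $\varphi$ in $[a,1]$, and let $\nu$ maximize $\Phi_a$. Then
\[
\chi+a\Delta_\beta(a)=\Phi_a(\nu)\le F(\nu,q_*)\le\chi+a\varphi(q_*)=\chi+a\Delta_\beta(a).
\]
So $\nu$ is an equilibrium state for $q_*$, and $\Phi_a(\nu)=F(\nu,q_*)$. If $q_*=1$, then $\nu=b$, and the last equality forces $G(b)\ge\chi$. This is excluded. Hence $q_*<1$ and $\Delta_\beta(a)<\varphi(1)=\log2-\chi$.

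It remains to check the hypothesis of Proposition 6.5 at $q_*$. Take $q\in(q_*,1]$ and an ergodic equilibrium state $\mu$ for $q$. Put $\eta=\chi-G(\mu)$, so that $\varphi(q)=h(\mu)-G(\mu)-\eta/q$. Since $\varphi(q_*)<\varphi(q)$,
\[
0\le P(q_*)-q_*h(\mu)-(1-q_*)G(\mu)=\eta+q_*\big(\varphi(q_*)-h(\mu)+G(\mu)\big)<\Big(1-\frac{q_*}q\Big)\eta.
\]
Thus $\eta>0$, and \eqref{star} holds with $\kappa=1-q_*/q$, which tends to zero as $q\downarrow q_*$. So the equilibrium state for $q_*$ is unique, hence ergodic, and it is not Bernoulli.
\end{proof}

\section{Proof of Theorems 2.1 and 2.2}

One more ingredient is needed, an upper bound for the dimension of the set. The covering argument is that of McMullen \cite{Mc}. The case $q=a$ is Proposition 7.1 of \cite{N}.

\begin{proposition}
Let $a=\log\beta/\log\tau$. For all $n\ge1$ and $q\in[a,1]$,
\[
\dim_H\Lambda_{\beta,\tau}\le1+\frac{n^{-1}\log Z_n(q)-\chi}{q\log\tau^{-1}}.
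\]
\end{proposition}

\begin{proof}
Write $Z=Z_n(q)$. Cut $\underline i\in\Sigma^+$ into blocks $w_1,w_2,\dots$ of length $n$. Let $\lambda$ be the measure under which the blocks are independent with law $N(w)^{q-1}/Z$. For $m\ge1$ put $k=\lceil m/q\rceil$. Let $Q_m(\underline i)$ be the set of sequences whose first $m$ blocks are $w_1,\dots,w_m$ and whose $j$-th block has the same value of $S$ as $w_j$ for $m<j\le k$. For fixed $m$ these sets partition $\Sigma^+$. With $A_j=j^{-1}\sum_{i\le j}\log N(w_i)$,
\[
\lambda(Q_m(\underline i))=Z^{-k}e^{qkA_k-mA_m}\ge Z^{-k}e^{m(A_k-A_m)}.
\]
The sequence $(A_j)$ is bounded, so $\limsup_m(A_{\lceil m/q\rceil}-A_m)\ge0$. Hence, for any $\eps>0$, every $\underline i$ satisfies $\lambda(Q_m(\underline i))\ge Z^{-k}e^{-\eps m}$ for infinitely many $m$. For each $m$, at most $Z^ke^{\eps m}$ sets $Q_m$ have this property.

The image $\pi_{\beta,\tau}(Q_m)$ lies in a rectangle of width $2\beta^{nk}$ and height $2\tau^{nm}$. Since $q\ge a$, it is covered by $O(\beta^{nm/q}\tau^{-nm})$ squares of side $2\tau^{nm}$. At level $m$ we thus have $O_{n,q}\big((Z\beta^n)^{m/q}\tau^{-nm}e^{\eps m}\big)$ squares, and every point of $\Lambda_{\beta,\tau}$ is covered at infinitely many levels. Summing over $m$ and letting $\eps\to0$ gives the bound.
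\end{proof}

\begin{proof}[Proof of Theorem 2.2]
Proposition 7.1 gives $\dim_H\Lambda_{\beta,\tau}\le1+\Delta_\beta(a)/\log\tau^{-1}$.

Suppose that $\beta$ is not exceptional. Jensen's inequality gives $P(q)\ge q\log2+(1-q)G(b)\ge q\log2+(1-q)\chi$. So $\Delta_\beta(a)=\log2-\chi$, and the upper bound equals $\dim_B\Lambda_{\beta,\tau}$. By \eqref{HV} and \eqref{LY}, the measure $b_{\beta,\tau}$ attains it. Every other ergodic $\nu$ has $h(\nu)<\log2$, so $\nu_{\beta,\tau}$ has smaller dimension.

Suppose that $\beta$ is exceptional. By \eqref{LY} and Theorem 4.1, $\dim\nu_{\beta,\tau}=\Phi_a(\nu)/\chi$ for ergodic $\nu$. By Theorem 4.2 the maximum is $1+\Delta_\beta(a)/\log\tau^{-1}$, which is less than $\dim_B\Lambda_{\beta,\tau}$. It is attained by exactly one ergodic measure, and that measure is not Bernoulli.
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
Take $\tau=\beta/2$, so that $a=\chi/(\chi+\log2)$. Proposition 3.1 and \eqref{LY} show that
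\[
\dim_H\hat\nu_\beta=\Big(1+\frac\chi{\log2}\Big)\dim\nu_{\beta,\beta/2}
\]
for every ergodic $\nu$. The two maximization problems therefore have the same solution $\nu$, and Theorem 2.2 gives the stated value. This value equals $2$ exactly when $\Delta_\beta(a)=\log2-\chi$, that is, when $\beta$ is not exceptional.
\end{proof}

\section*{Appendix A: Facts on entropy and dimension}

We write $\dim_H\mu=\inf\{\dim_HA:\mu(A)=1\}$, and $\dim\mu$ if $\mu$ is exact dimensional. Mutual information is denoted by $I$. For a bounded real random variable $X$ put $H(X;r)=H(\lfloor X/r\rfloor)$. The following facts are standard; see \cite{CT,Ho,Yo}.

\smallskip\noindent
(A1) Changing $X$ by $O(r)$, or $r$ by a bounded factor, changes $H(X;r)$ by $O(1)$. If $Y$ is independent of $X$, then $H(X+Y;r)\ge H(X;r)-O(1)$. If the law of $X$ has exact dimension $s$, then its Hausdorff dimension is $s$ and $H(X;r)/\log r^{-1}\to s$ as $r\to0$.

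\smallskip\noindent
(A2) The Fisher information $J(f)=\int f'^2/f$ of a density $f$ is convex in $f$ and does not increase under convolution. It satisfies $J(cY)=c^{-2}J(Y)$ and $J(r\Gamma)=r^{-2}$. Differential entropy $H_c$ satisfies $H_c(X+r\Gamma)=H(X;r)+\log r+O(1)$, as well as de Bruijn's identity
\[
r\frac d{dr}H_c(X+r\Gamma)=r^2J(X+r\Gamma).
\]

\noindent
(A3) The square of the Hellinger distance $\delta(f,g)=\|\sqrt f-\sqrt g\|_2$ is jointly convex and is at most $\int f\log(f/g)$.

\section*{Appendix B: Algebraic integers}

The counting below goes back to Garsia \cite{Ga}; see \cite{AFKP,BV} for related uses. Let $\alpha$ be an algebraic integer of degree $d$, and let $\iota$ run through the embeddings of $\mathbb Q(\alpha)$ in $\mathbb C$. Call $\iota$ \emph{expanding} if $|\iota\alpha|>1$. The identity is expanding.

The embeddings map $\Z[\alpha]$ onto a lattice. So for $M\ge1$ only $O(M^d)$ elements have all conjugates bounded by $M$. The product of the conjugates of a nonzero element is a nonzero integer. For a word $w$, the number $|\iota S(w)|$ is $O(|\iota\alpha|^{|w|})$ if $\iota$ is expanding, and at most $|w|$ otherwise. It is $O(1)$ if $|\iota\alpha|<1$. Define
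\[
R(w)=\big(\lfloor\operatorname{Re}\iota S(w)\rfloor,\lfloor\operatorname{Im}\iota S(w)\rfloor\big)_{\iota\text{ expanding}}.
\]

\noindent{\bf Proposition B1.} {\it For words of prescribed lengths the following hold.
\begin{enumerate}
\item[(1)] If $|w|=n$, then $R(w)$ leaves $O(n^d)$ possible values of $S(w)$. They lie in an interval of length one and are at least $(2n)^{-d}$ apart.
\item[(2)] $R(uv)$ leaves $O(1)$ possible values of $R(u)$. Together with $u$, it leaves $O(1)$ possible values of $R(v)$.
\item[(3)] $S(uv)$ leaves $O(|v|^d)$ possible values of the pair $(S(u),S(v))$.
\end{enumerate}}

\begin{proof}
In (1), the difference of two possible values has all conjugates bounded by $2n$. This gives both the count and the separation.

For (2), apply an expanding $\iota$ to \eqref{S}. Since $\iota S(v)=O(|\iota\alpha|^{|v|})$, the value $R(uv)$ determines $\iota S(u)$ up to $O(1)$. Given $u$ as well, it determines $\iota S(v)$ up to $O(1)$.

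In (3), suppose $S(uv)=S(u'v')$ and put $x=S(u)-S(u')=\alpha^{-|v|}(S(v')-S(v))$. The first expression gives $|\iota x|=O(1)$ if $|\iota\alpha|<1$. The second gives $|\iota x|=O(|v|)$ if $|\iota\alpha|\ge1$. So there are $O(|v|^d)$ possible values of $x$.
\end{proof}

\end{document}
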